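\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Gtwo}{\mathrm{G}_2}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Purely coclosed $\Gtwo$-structures on closed spin $7$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
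\maketitle

\begin{abstract}
We prove that every closed spin $7$-manifold admits a purely coclosed $\Gtwo$-structure. More generally, the coclosed $\Gtwo$-structures with any prescribed scalar torsion and any prescribed cohomology class satisfy the parametric $h$-principle. They are $C^{\alpha}$-dense among the coclosed structures in that class if and only if $\alpha\le 1/2$. We also prove a theorem of Nash--Kuiper type: every Riemannian metric on such a manifold is induced by a continuous, weakly coclosed $\Gtwo$-structure. As a consequence, we determine the uniform closure of the set of metrics induced by purely coclosed structures in each cohomology class. Finally, every closed spin $7$-manifold is shown to be a minimal hypersurface in an open $8$-manifold with holonomy contained in $\Spin(7)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A $\Gtwo$-structure on a $7$-manifold $M$ is described by a positive $3$-form $\varphi$. This form gives $M$ a metric and an orientation, and hence a dual $4$-form $\psi=\star\varphi$. Such structures exist exactly on the spin manifolds. A $\Gtwo$-structure is \emph{coclosed} when $d\psi=0$, and \emph{purely coclosed} when
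\begin{equation}\label{pcc}
d\psi=0,\qquad \varphi\wedge d\varphi=0 .
\end{equation}
The second equation says that the \emph{scalar torsion} $\tau_0=\frac17\star(\varphi\wedge d\varphi)$ vanishes. The solutions of \eqref{pcc} form the class $\mathcal W_3$, one of the four pure classes of Fern\'andez and Gray \cite{FG}. By work of Friedrich and Ivanov \cite{FI}, they are also, up to a conformal change, the solutions of the gravitino and dilatino equations of heterotic string theory in dimension seven.

Crowley and Nordstr\"om \cite{CN} showed that coclosed $\Gtwo$-structures satisfy the $h$-principle, so that they exist on all closed spin $7$-manifolds. Another proof is due to Mayther \cite{Ma}. Both proofs rely on the fact that positivity is an open condition on a closed $4$-form. They do not apply to \eqref{pcc}, which imposes a nonlinear differential equation on this form, and they do not say which metrics arise.

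These two questions have been studied mostly for invariant structures on nilmanifolds. Bagaglini, Fern\'andez and Fino \cite{BFF} found the $2$-step nilpotent Lie algebras with a coclosed $\Gtwo$-structure, and asked how restrictive it is to prescribe the induced metric to be a nilsoliton. Del Barco, Moroianu and Raffero \cite{dBMR} described all the metrics induced by coclosed and by purely coclosed structures in the $2$-step case. Purely coclosed structures in higher step are treated in \cite{BGM,BP}, and further compact examples are known on torus bundles over K3 surfaces \cite{CGT}. It is pointed out in \cite{dBMR} that no existence theorem like that of \cite{CN} is available for purely coclosed structures. To our knowledge, this problem has remained open.

In this paper we solve it. We show that on a closed manifold any coclosed $\Gtwo$-structure can be changed by a small exact form so that $\tau_0$ becomes any given function, and that this can be done in families (section \ref{sec:pure}, Theorem \ref{thm:main}). It follows that \emph{the purely coclosed structures in any fixed cohomology class have the weak homotopy type of the space of all $\Gtwo$-structures} (Theorem \ref{thm:hp}). In particular, \emph{every closed spin $7$-manifold carries a purely coclosed $\Gtwo$-structure} (Corollary \ref{cor:exist}). The perturbation can be taken arbitrarily small in $C^{1/2}$, and this exponent is optimal (Theorem \ref{thm:sharp}).

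The mechanism is that a circularly polarized wave in $\Lambda^4_{27}$, of frequency $N$ and amplitude of order $N^{-1/2}$, changes $\tau_0$ by a finite amount of either sign (sections \ref{sec:alg} and \ref{sec:corr}). These waves are analogous to the spirals of Nash \cite{Na} and to the Beltrami waves used by De Lellis and Sz\'ekelyhidi \cite{DS}. As in \cite{CDS}, a mollification prevents the loss of derivatives. The waves alone give approximate solutions, whose torsion is unbounded as $N\to\infty$. To obtain exact smooth solutions, we add the waves to a whole neighbourhood of the initial structure in a Sobolev space. Then only the linearization at the initial structure has to be inverted, and its cokernel is compensated by the amplitudes of further waves.

In section \ref{sec:metric} we turn to the induced metrics. Adapting the scheme of Nash and Kuiper \cite{Na,Ku} to spinors, we prove that \emph{every Riemannian metric on a closed spin $7$-manifold is induced by a continuous, weakly coclosed $\Gtwo$-structure}, which is a uniform limit of smooth purely coclosed ones (Theorem \ref{thm:nash}). When the cohomology class of $\psi$ is prescribed, the only obstruction to approximating a metric is an eigenvalue inequality for Clifford multiplication (Corollary \ref{cor:closure}). Thus the obstructions of \cite{BFF,dBMR} have no counterpart for continuous structures, or for uniform limits, once invariance is dropped (Example \ref{ex:nil}).

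Coclosed structures are those induced on hypersurfaces of $\Spin(7)$-manifolds, and $\tau_0$ is then a multiple of the mean curvature \cite{Br2}. In section \ref{sec:minimal} we obtain real analytic solutions, and deduce that every closed spin $7$-manifold $M$ is a minimal hypersurface for a torsion-free $\Spin(7)$-structure on $M\times(-\epsilon,\epsilon)$ (Theorem \ref{thm:minimal}).

\section{Algebraic preliminaries on positive $4$-forms}\label{sec:alg}

In this section we prove the pointwise facts that will be needed. We refer to \cite{Br1,Hi,Jo} for the background.

Let $V$ be an oriented real vector space of dimension seven. We call $\psi\in\Lambda^4V^*$ \emph{positive} if, in some oriented coframe,
\begin{equation}\label{normal}
\psi=e^{1234}+e^{1256}+e^{1367}+e^{1457}+e^{2357}-e^{2467}+e^{3456}.
\end{equation}
The positive forms make up an open set $\Pi\cong\GL^+(V)/\Gtwo$, which is homotopy equivalent to $\mathrm{SO}(7)/\Gtwo=\R P^7$. Each $\psi\in\Pi$ determines the metric $g_\psi=\sum (e^i)^2$, its volume form $\vol_\psi$ and Hodge operator $\star$, and the $3$-form $\varphi=\Theta(\psi)=\star\psi$. It also determines the orthogonal splitting $\Lambda^4=\Lambda^4_1\oplus\Lambda^4_7\oplus\Lambda^4_{27}$, where $\Lambda^4_1=\R\psi$ and $\Lambda^4_7=V^*\wedge\varphi$. Inverting the formula for the derivative of $\varphi\mapsto\psi$ in \cite[Proposition 10.3.5]{Jo}, we have
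\begin{equation}\label{DTheta}
D\Theta_\psi(\chi)=\star\left(\tfrac34\pi_1\chi+\pi_7\chi-\pi_{27}\chi\right).
\end{equation}

\subsection{The symbol of the scalar torsion}

For $\xi\in V^*$, define a $1$-form $\lambda_\xi$ on $\Pi$ by
$$
\lambda_\xi(\psi)[\chi]\,\vol_\psi=\tfrac17\,\varphi\wedge\xi\wedge D\Theta_\psi(\chi).
$$
By \eqref{DTheta} and the identity $|\xi\wedge\varphi|^2=4|\xi|^2$,
\begin{equation}\label{lambda}
\lambda_\xi(\psi)[\chi]=-\tfrac17\langle\xi\wedge\varphi,\chi\rangle,\qquad
\lambda_\xi(\psi)[\xi\wedge\varphi]=-\tfrac47|\xi|^2,
\end{equation}
where all inner products are those of $g_\psi$. In the rest of this subsection we fix $\xi\neq0$ and write
$$
\lambda=\lambda_\xi,\qquad q_\psi(\chi,\chi')=\frac{d}{dt}\Big|_{t=0}\lambda(\psi+t\chi)[\chi'].
$$
The exterior derivative of $\lambda$ on $\Pi$ is then $d\lambda(\chi,\chi')=q(\chi,\chi')-q(\chi',\chi)$.

\begin{lemma}\label{lem:pol}
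There are smooth maps $\gamma_0,\gamma_1,\gamma_2\colon\Pi\to\Lambda^3V^*$ such that the forms $\chi_j=\xi\wedge\gamma_j$ satisfy
$$
\lambda[\chi_0]=1,\qquad \lambda[\chi_1]=\lambda[\chi_2]=0,\qquad d\lambda(\chi_1,\chi_2)=2 .
$$
\end{lemma}

\begin{proof}
By \eqref{lambda} we can take $\gamma_0=-7\varphi/(4|\xi|^2)$.

The stabiliser of $(\psi,\xi)$ is $\mathrm{SU}(3)$. The $20$-dimensional module $\Lambda^3(\xi^\perp)$ has a unique irreducible summand $W_\psi$ of dimension $12$, namely the real primitive forms of type $(2,1)+(1,2)$. Since $\Lambda^4_1\oplus\Lambda^4_7$ has dimension $8$, Schur's lemma gives $\xi\wedge W_\psi\subset\Lambda^4_{27}$. Hence $\lambda=0$ and $D\Theta=-\star$ on $\xi\wedge W_\psi$. Moreover, the equivariant automorphism $\gamma\mapsto\star(\xi\wedge\gamma)$ of $\Lambda^3(\xi^\perp)$ preserves $W_\psi$.

The spaces $W_\psi$ form a vector bundle of rank $12$ over $\Pi\simeq\R P^7$, so there is a smooth nowhere vanishing section $\gamma_1$. Put $\gamma=\star\chi_1\in W_\psi$ and $\chi=\xi\wedge\gamma$. Differentiate the $\Lambda^7V^*$-valued $1$-form $\lambda\,\vol_\psi=\frac17\Theta\wedge\xi\wedge D\Theta$ on $\Pi$, and evaluate on $\chi_1,\chi\in\ker\lambda$. This gives
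$$
d\lambda(\chi_1,\chi)\,\vol_\psi=\tfrac27\,D\Theta(\chi_1)\wedge\xi\wedge D\Theta(\chi)
=\tfrac27\,\gamma\wedge\xi\wedge\star\chi=-\tfrac27|\chi|^2\,\vol_\psi .
$$
So we can take $\gamma_2=-7\gamma/|\chi|^2$.
\end{proof}

The next lemma gives the profile of our waves. A dot denotes the derivative in $t$.

\begin{lemma}\label{lem:profile}
There are smooth $\Lambda^3V^*$-valued functions $\Gamma_1,\Gamma_2$ of $(\psi,a,b,t)\in\Pi\times\R^3$, $2\pi$-periodic in $t$ and respectively linear and quadratic in $(a,b)$, such that $X_j=\xi\wedge\dot\Gamma_j$ satisfy
\begin{equation}\label{profile}
\lambda(\psi)[\dot X_1]=0,\qquad q_\psi(X_1,\dot X_1)+\lambda(\psi)[\dot X_2]=ab .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma_1=a\sin t\,\gamma_1-b\cos t\,\gamma_2$. Then $X_1=a\cos t\,\chi_1+b\sin t\,\chi_2$, and the first identity holds. Put $q_{ij}=q(\chi_i,\chi_j)$. Since $q_{12}-q_{21}=2$, we have $q(X_1,\dot X_1)=ab+\rho$, where
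$$
\rho=\tfrac12ab\,(q_{12}+q_{21})\cos 2t+\tfrac12(b^2q_{22}-a^2q_{11})\sin 2t .
$$
For $\Gamma_2=\frac14\rho\,\gamma_0$ we get $\lambda[\dot X_2]=\frac14\ddot\rho=-\rho$.
\end{proof}

\subsection{Positive $4$-forms as projections of the spin module}

Now fix a metric $g$ on $V$, and let $S\cong\R^8$ be the real spin module. We write $c$, or $c_g$, for Clifford multiplication. For $\xi\in V^*$ the map $c(\xi)$ is skew and $c(\xi)^2=-|\xi|^2$. On $4$-forms, $c$ is an isomorphism onto the traceless symmetric endomorphisms of $S$. Thus
$$
\mathsf D(\chi)=\tfrac18\bigl(1-c(\chi)\bigr)
$$
identifies $\Lambda^4V^*$ with the affine space of symmetric endomorphisms of trace one.

Suppose that $\psi$ is given by \eqref{normal} in an orthonormal coframe. The seven terms of $-\psi$, together with $1$, form a group $\mathbb Z_2^3$ under the Clifford product, generated by $-e^{1234}$, $-e^{1256}$ and $-e^{1367}$. The average of this group acts as $\mathsf D(\psi)$, which is therefore an orthogonal projection of rank one. Since $\Spin(7)$ is transitive on unit spinors, we conclude that
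\begin{equation}\label{rankone}
\psi\in\Pi\ \text{ and }\ g_\psi=g\quad\Longleftrightarrow\quad \mathsf D(\psi)=\sigma\otimes\sigma\ \text{ for a unit spinor }\sigma .
\end{equation}

\begin{lemma}\label{lem:comm}
Let $\xi\neq0$, and let $A$ be a symmetric endomorphism of $S$. Then $[c(\xi),A]=c(\xi\wedge\gamma)$ for a $3$-form $\gamma$ which is linear in $A$ and smooth in $\xi$.
\end{lemma}

\begin{proof}
The commutator is symmetric. It anticommutes with $c(\xi)$, because $c(\xi)^2$ is a scalar. Hence it is traceless, and equals $c(\chi)$ for a $4$-form $\chi$. Take an orthonormal coframe with $\xi=|\xi|e^1$. A monomial of degree four anticommutes with $e^1$ if it contains $e^1$, and commutes with it otherwise. So $\chi=\xi\wedge\gamma$ with $\gamma=\iota_{\xi^\sharp}\chi/|\xi|^2$.
\end{proof}

\section{Corrugations and the scalar torsion}\label{sec:corr}

In this section we show how to add a prescribed function to $\tau_0$, up to a small error, by means of a small exact form. The construction is uniform over bounded sets of a Sobolev space.

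From now on $M$ is a closed, connected, oriented $7$-manifold which admits a spin structure. A $\Gtwo$-structure is a section $\psi$ of the bundle $\Pi(M)$ of positive $4$-forms. It is smooth unless we say otherwise, and $\varphi=\Theta(\psi)$. In oriented coordinates $d\varphi=\sum dx^i\wedge D\Theta_\psi(\partial_i\psi)$, so that
\begin{equation}\label{tau}
\tau_0(\psi)=\sum_{i=1}^7\lambda_{dx^i}(\psi)[\partial_i\psi].
\end{equation}
Norms refer to a fixed background metric. We fix $p=14$, so that $W^{1,p}\subset C^{1/2}$. By \eqref{tau}, $\tau_0$ is a smooth map from the open set of positive forms in $W^{1,p}$ to $L^p$. Each of its derivatives is bounded on any bounded set of forms with values in a fixed compact subset of $\Pi(M)$.

Let $\Delta$ be a closed disc of dimension $k\geq0$, and let $\cB$ be a bounded open subset of a Banach space.

\begin{definition}
For a Banach space $\mathcal Y$, let $\cF(\mathcal Y)$ be the space of maps $F\colon\Delta\times\cB\to\mathcal Y$, $(s,z)\mapsto F(s,z)$, such that $F$, $D_zF$ and $D_z^2F$ exist and are continuous and bounded. We denote by $\|F\|_{\cF}$ the sum of their supremum norms.

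An \emph{admissible family} is an element $\Psi\in\cF(W^{1,p}(\Lambda^4T^*M))$ such that all the forms $\Psi(s,z)$ take values in one compact subset of $\Pi(M)$.

An \emph{amplitude} is a map $a(s,z)=a_0(s)+\sum_j l_j(z)\,a_j$, where $a_0\colon\Delta\to C^\infty(M)$ is continuous, the sum is finite, the $l_j$ are continuous linear functionals and $a_j\in C^\infty(M)$.
\end{definition}

If $\Psi$ is admissible, then $\tau_0(\Psi)\in\cF(L^p)$.

\begin{lemma}\label{lem:step}
Let $K\subset\Pi(M)$ be compact, and let $\Sigma$ be a compact subset of an oriented chart $U$. There is a constant $C_0$ with the following property. Let $\Psi$ be an admissible family with values in a compact subset of the interior of $K$. Let $a,b$ be amplitudes supported in $\Sigma$, with $|a|+|b|\le A$ for some $A>0$. Then, for all large $N$, there is a continuous map $\beta_N\colon\Delta\times\cB\to\Omega^3(M)$ such that:
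\begin{enumerate}[{\rm (i)}]
\item $\beta_N(s,z)=0$ whenever $a(s,z)$ and $b(s,z)$ vanish identically;
\item $|d\beta_N|\le C_0AN^{-1/2}$ and $|\nabla d\beta_N|\le C_0AN^{1/2}$;
\item $\Psi+d\beta_N$ is admissible, with values in a compact subset of the interior of $K$;
\item $\tau_0(\Psi+d\beta_N)-\tau_0(\Psi)-ab\to0$ in $\cF(L^p)$ as $N\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in coordinates, on a neighbourhood $U'\Subset U$ of $\Sigma$. Write $\psi=\Psi(s,z)$, and let $\psi_N$ be its convolution with a standard mollifier at scale $1/N$. On $U'$ we have
\begin{align}
\|\psi_N\|_{C^0}+N^{-1}\|\partial\psi_N\|_{C^0}+N^{-2}\|\partial^2\psi_N\|_{C^0}&\le C\|\psi\|_{C^0(M)},\label{moll1}\\
\|\partial\psi_N\|_{L^p}+N\|\psi-\psi_N\|_{L^p}+N^{-1}\|\partial^2\psi_N\|_{L^p}&\le C\|\psi\|_{W^{1,p}(M)}.\label{moll2}
\end{align}
The family is bounded in $C^{1/2}$, so $\psi_N\to\psi$ uniformly in $(s,z,x)$. In particular $\psi_N$ takes values in $K$ for large $N$. Put $\varepsilon=N^{-1/2}$, take $\Gamma_1,\Gamma_2$ from Lemma \ref{lem:profile} for $\xi=dx^1$, and define
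$$
\beta_N=\varepsilon^3\,\Gamma_1(\psi_N,a,b,Nx^1)+\varepsilon^4\,\Gamma_2(\psi_N,a,b,Nx^1).
$$
This is a smooth form supported in $\Sigma$. It depends continuously on $(s,z)$ in the $C^\infty$ topology, and it satisfies (i).

By \eqref{moll1}, a derivative falling on $\psi_N$ or on $Nx^1$ costs a factor $C'N$, where $C'$ depends only on $K$, $\Sigma$ and the chart. A derivative falling on $a$ or $b$ costs no power of $N$. As $\Gamma_1$ is linear in $(a,b)$, it follows that $|\partial^j\beta_N|\le(C''A+O(\varepsilon))\,\varepsilon^3N^j$ for $j=1,2$, where $C''$ depends only on the same data as $C'$. This proves (ii). For fixed $N$ we have $\beta_N\in\cF(C^2)$, and so (iii) follows from (ii).

To prove (iv), consider
$$
Y=\bigl(\psi,\ \psi_N,\ N^{-1}\partial\psi_N,\ j^2a,\ j^2b\bigr),\qquad
Z=\bigl(1,\ \partial\psi,\ \partial\psi_N,\ N(\psi-\psi_N),\ N^{-1}\partial^2\psi_N\bigr),
$$
where $j^2$ denotes the $2$-jet in $x$. The estimates \eqref{moll1} and \eqref{moll2} concern linear operators, so they apply also to $D_z\Psi$ and $D^2_z\Psi$. Hence $Y$ is bounded in $\cF(C^0)$ and $Z$ is bounded in $\cF(L^p)$, uniformly in $N$.

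We denote by $\cR$ any expression $F(Y,Nx^1,\varepsilon)\cdot Z$, linear in $Z$, of the following kind. The function $F$ is independent of $N$, periodic in its second argument, and smooth near a compact set which contains the values of $(Y,Nx^1 \bmod 2\pi,\varepsilon)$ for all large $N$. By the chain rule, every such expression is bounded in $\cF(L^p)$ uniformly in $N$. So it suffices to show that the error in (iv) has the form $\varepsilon\cR$.

Below, $X_j$ and $\dot X_j$ are evaluated at $(\psi_N,a,b,Nx^1)$. We have
\begin{equation}\label{dbeta}
d\beta_N=\varepsilon X_1+\varepsilon^2X_2+\varepsilon^3T,
\end{equation}
where $T$ is affine in $\partial\psi_N$, with coefficients which are smooth functions of $(\psi_N,j^1a,j^1b,Nx^1,\varepsilon)$. Since $\varepsilon^2\partial\psi_N$ is a component of $Y$, the form $\psi'=\psi+d\beta_N$ can be written as $\psi+\varepsilon F(Y,Nx^1,\varepsilon)$, with $F$ as above. Taylor's formula with integral remainder then gives
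\begin{equation}\label{exp1}
\sum_i\lambda_{dx^i}(\psi')[\partial_i\psi]=\tau_0(\psi)+\varepsilon\cR .
\end{equation}
Next, $\psi-\psi_N=\varepsilon^2\cR$, so that $\psi'=\psi_N+\varepsilon X_1+\varepsilon^2\cR$. Comparing $\lambda=\lambda_{dx^1}$ at the points $\psi'$, $\psi_N+\varepsilon X_1$ and $\psi_N$ in the same way, we obtain
\begin{equation}\label{exp2}
\lambda(\psi')=\lambda(\psi_N)+\varepsilon\,q_{\psi_N}(X_1,\cdot)+\varepsilon^2\cR .
\end{equation}
Finally we differentiate \eqref{dbeta}. Here $\varepsilon^2\partial_iT=\cR$. Indeed, the factor $N$ coming from $Nx^1$ is cancelled by $\varepsilon^2$; the expression $\varepsilon^2\partial^2\psi_N$ is a component of $Z$; and $\varepsilon^2\,\partial\psi_N\,\partial\psi_N$ is a component of $Y$ times one of $Z$. Therefore
\begin{equation}\label{exp3}
\partial_i(d\beta_N)=\delta_{i1}\bigl(\varepsilon^{-1}\dot X_1+\dot X_2\bigr)+\varepsilon\cR .
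\end{equation}
Substituting \eqref{exp1}, \eqref{exp2} and \eqref{exp3} in \eqref{tau}, we find
$$
\tau_0(\psi')=\tau_0(\psi)+\varepsilon^{-1}\lambda(\psi_N)[\dot X_1]+q_{\psi_N}(X_1,\dot X_1)+\lambda(\psi_N)[\dot X_2]+\varepsilon\cR .
$$
By \eqref{profile}, this equals $\tau_0(\psi)+ab+\varepsilon\cR$.
\end{proof}

\begin{proposition}\label{prop:corr}
Let $\Psi$ be an admissible family, let $a,b$ be amplitudes, and let $\delta>0$. Then there is a continuous map $\beta\colon\Delta\times\cB\to\Omega^3(M)$ such that $\Psi+d\beta$ is admissible and
$$
\|d\beta(s,z)\|_{C^{1/2}}\le\delta,\qquad \|\tau_0(\Psi+d\beta)-\tau_0(\Psi)-ab\|_{\cF}\le\delta .
$$
Moreover, $\beta(s,z)=0$ whenever $a(s,z)$ and $b(s,z)$ vanish identically.
\end{proposition}

\begin{proof}
Fix a compact set $K\subset\Pi(M)$ whose interior contains the closure of the set of values of $\Psi$. Choose smooth functions $\eta_1,\dots,\eta_J$, each supported in a chart, with $\sum\eta_j^2=1$. Given $n$, list each pair $(n^{-1/2}\eta_ja,\ n^{-1/2}\eta_jb)$ exactly $n$ times. The products of these $nJ$ pairs add up to $ab$.

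Apply Lemma \ref{lem:step} to the pairs one after another, each time starting from the family obtained in the previous step. Choose the frequencies so that $N_{l+1}\geq4N_l$, and so large that each error in (iv) is at most $\delta/(nJ)$. Let $\beta$ be the sum of the resulting forms. Only the H\"older estimate remains to be checked. By (ii), we have $|d\beta|\le Cn^{-1/2}$, and the oscillation of $d\beta$ between two points at a small distance $t$ is at most
$$
Cn^{-1/2}\sum_l\min\bigl(N_l^{-1/2},\,tN_l^{1/2}\bigr)\le 4Cn^{-1/2}\,t^{1/2}.
$$
Here we have summed the geometric series over $N_l\le1/t$ and over $N_l>1/t$ separately. The constant $C$ does not depend on $n$ or on the frequencies, so it suffices to take $n$ large.
\end{proof}

\section{Coclosed $\Gtwo$-structures with prescribed scalar torsion}\label{sec:pure}

In this section we prove the $h$-principle. We begin with a lemma in finite dimensions, which will take care of the cokernel of the linearized equation.

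Let $r\geq1$ and $m=r+k+1$, where $k=\dim\Delta$. Write the points of the Euclidean space $\R^{2rm}$ as $y=(y_i^+,y_i^-)_{1\le i\le r}$ with $y_i^\pm\in\R^m$, and let $B$ be its open unit ball. We give $\R^r$ the $\ell^1$ norm, and define
$$
Q\colon\R^{2rm}\to\R^r,\qquad Q_i(y)=|y_i^+|^2-|y_i^-|^2 .
$$

\begin{lemma}\label{lem:finite}
Let $\delta_0=1/(25(r+1))$. Let $G\colon\Delta\times B\to\R^r$ be such that $G$, $D_yG$ and $D_y^2G$ are continuous, $|G(s,0)|\le\delta_0$ and $|D_y^2(G-Q)|\le\delta_0$. Then there is a continuous map $y\colon\Delta\to B$ such that $G(s,y(s))=0$ for all $s$, and $y(s)=0$ whenever $G(s,0)=0$.
\end{lemma}

\begin{proof}
Starting from $y^{(0)}=0$, we construct continuous maps $y^{(n)}$ with
$$
|G(s,y^{(n)}(s))|\le2^{-n}|G(s,0)|,\qquad |y^{(n+1)}(s)-y^{(n)}(s)|^2\le2^{-n}|G(s,0)| .
$$
These maps stay in the ball of radius $4\sqrt{\delta_0}<1$, and their uniform limit has the required properties.

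Given $y^{(n)}$, put $e(s)=G(s,y^{(n)}(s))$ and $\ell(s)=D_yG(s,y^{(n)}(s))$, and let $\Delta'\subset\Delta$ be the open set where $e\neq0$. We claim that each of the $2r$ factors $\R^m$ contains a unit vector $v_i^\pm(s)$, continuous in $s\in\Delta'$, with $|\ell\, v_i^\pm|\le\delta_0|e|^{1/2}$.

In fact, the non-surjective linear maps $\R^m\to\R^r$ form a finite union of submanifolds of codimension at least $m-r+1>k$. By smoothing and transversality, the restriction of $\ell$ to the given factor is pointwise within $\delta_0|e|^{1/2}$ of a family of surjective maps over $\Delta'$. Their kernels form a vector bundle of rank $m-r>k$, which has a unit section. This proves the claim.

Now let
$$
v=\sum_{i=1}^r\Bigl(\sqrt{\max(-e_i,0)}\;v_i^++\sqrt{\max(e_i,0)}\;v_i^-\Bigr).
$$
Then $|v|^2=|e|$, so $v$ extends continuously by zero to $\Delta$. Also $Q(v)=-e$ and $|\ell v|\le r\delta_0|e|$. By Taylor's formula,
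$$
|G(s,y^{(n)}+v)|\le|e+\ell v+Q(v)|+\delta_0|v|^2\le(r+1)\delta_0|e|\le\tfrac12|e| .
$$
So we can take $y^{(n+1)}=y^{(n)}+v$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $f\in C^\infty(M)$. Let $\psi_s$, $s\in\Delta$, be a continuous family of coclosed $\Gtwo$-structures on $M$ such that $\tau_0(\psi_s)=f$ for $s$ near $\partial\Delta$. Then, for every $\epsilon>0$, there is a continuous family of smooth $3$-forms $\beta_s$, vanishing for $s\in\partial\Delta$, such that $\psi_s+d\beta_s$ is positive and
$$
\tau_0(\psi_s+d\beta_s)=f,\qquad \|d\beta_s\|_{C^{1/2}}<\epsilon .
$$
\end{theorem}

Continuity refers to the $C^\infty$ topology. For $k=0$ the boundary is empty, and the statement concerns an arbitrary coclosed structure.

\begin{proof}
We may decrease $\epsilon$ whenever convenient. We divide the proof into five steps.

\smallskip\noindent\textbf{Step 1. The linearized equation.}
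Define $L_s\colon W^{2,p}(M)\to L^p(M)$ by
$$
L_su=(D\tau_0)_{\psi_s}\bigl(d(u\varphi_s)\bigr).
$$
By \eqref{tau} and \eqref{lambda}, its principal part is $-\frac47\sum g_{\psi_s}^{ij}\partial_i\partial_ju$. So $L_s$ is a norm continuous family of Fredholm operators. Smooth functions are dense in $L^p$, surjectivity is an open condition, and $\Delta$ is compact. Hence there is a non-zero finite-dimensional space $E\subset C^\infty(M)$ such that $\operatorname{im}L_s+E=L^p$ for all $s$. We identify $E$ with $\R^r$ by means of a basis $h_1,\dots,h_r$, so that $Q$ takes values in $E$.

The surjective Fredholm operators $(u,h)\mapsto L_su+h$ have continuous families of right inverses locally in $s$. Patching these by a partition of unity on $\Delta$, we get bounded operators $R'_s\colon L^p\to W^{2,p}$ and $R''_s\colon L^p\to E$, norm continuous in $s$, with
\begin{equation}\label{rightinv}
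L_sR'_sw+R''_sw=w .
\end{equation}

\smallskip\noindent\textbf{Step 2. Corrugation of a neighbourhood.}
Let $\cB=\{w\in L^p:\|w\|<\varrho\}\times B$, with points $z=(w,y)$, and put
$$
\Psi^0(s,w,y)=\psi_s+d\bigl((R'_sw)\varphi_s\bigr),\qquad
n_s(w)=\tau_0(\Psi^0)-\tau_0(\psi_s)-L_sR_s'w .
$$
Then $n_s(0)=0$ and $Dn_s(0)=0$. We fix $\varrho>0$ so small that $\Psi^0$ is admissible, $\|\Psi^0-\psi_s\|_{C^{1/2}}<\epsilon/2$ and $\|Dn_s\|\le\frac14$ on $\cB$.

Let $\mu\colon\Delta\to[0,1]$ be continuous, equal to $0$ on $\partial\Delta$, and equal to $1$ at every $s$ for which $\tau_0(\psi_s)\not\equiv f$. Denote by $y^\pm_{ij}$ the coordinates of $y_i^\pm$. We apply Proposition \ref{prop:corr} successively to the pairs of amplitudes
$$
\bigl(\mu(s),\ f-\tau_0(\psi_s)\bigr),\qquad \bigl(y_{ij}^\pm,\ \pm y_{ij}^\pm h_i\bigr),\quad 1\le i\le r,\ 1\le j\le m .
$$
Their products add up to $f-\tau_0(\psi_s)+Q(y)$. So, for any $\delta>0$, we obtain a continuous map $\widetilde\beta\colon\Delta\times\cB\to\Omega^3(M)$ with $\|d\widetilde\beta\|_{C^{1/2}}<\epsilon/2$, such that $\Psi=\Psi^0+d\widetilde\beta$ is admissible and
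$$
\tau_0(\Psi)=\tau_0(\Psi^0)+f-\tau_0(\psi_s)+Q(y)+e(s,w,y),\qquad\|e\|_{\cF}\le\delta .
$$
If $s\in\partial\Delta$ and $y=0$, then all the amplitudes vanish, and so do $\widetilde\beta$ and $e$. By \eqref{rightinv},
\begin{equation}\label{split}
\tau_0(\Psi)-f=\bigl[\,w+n_s(w)+e(s,w,y)\,\bigr]+\bigl[\,Q(y)-R''_sw\,\bigr].
\end{equation}
We will make both brackets vanish. Note that $\varrho$, $n_s$, $Q$ and $R_s''$ do not depend on $\delta$.

\smallskip\noindent\textbf{Step 3. The first bracket.}
Let $\delta\le\frac14\min(1,\varrho)$. Then $w\mapsto-n_s(w)-e(s,w,y)$ maps the closed ball of radius $\varrho/2$ into its interior, with Lipschitz constant at most $\frac12$. Let $w(s,y)$ be its fixed point; it satisfies $\|w\|\le2\delta$. By the implicit function theorem, $w$, $D_yw$ and $D_y^2w$ are continuous in $(s,y)$. The operator $T=1+Dn_s+D_we$ has $\|T^{-1}\|\le2$, and with $I=(D_yw,\mathrm{id})$ we have
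$$
T\,D_yw=-D_ye,\qquad T\,D^2_yw=-D^2n_s(D_yw,D_yw)-D_z^2e\,(I,I).
$$
Therefore
\begin{equation}\label{wsmall}
\|w\|+\|D_yw\|+\|D_y^2w\|\le C\delta,
\end{equation}
with $C$ independent of $\delta$. By uniqueness, $w(s,0)=0$ for $s\in\partial\Delta$.

\smallskip\noindent\textbf{Step 4. The second bracket.}
Put $G(s,y)=Q(y)-R''_sw(s,y)$. By \eqref{wsmall}, Lemma \ref{lem:finite} applies to $G$ if $\delta$ is small. It gives a continuous zero $y(s)$ of $G$, which vanishes on $\partial\Delta$. Set
$$
w_s=w(s,y(s)),\qquad u_s=R'_sw_s,\qquad \widetilde\beta_s=\widetilde\beta(s,w_s,y(s)),\qquad \beta_s=u_s\varphi_s+\widetilde\beta_s .
$$
Then $\beta_s=0$ on $\partial\Delta$ and $\|d\beta_s\|_{C^{1/2}}<\epsilon$. By \eqref{split}, the positive form $\psi_s'=\psi_s+d\beta_s$ satisfies $\tau_0(\psi'_s)=f$.

\smallskip\noindent\textbf{Step 5. Regularity.}
The form $\widetilde\beta_s$ is smooth and continuous in $s$, while $u_s$ is so far only continuous in $W^{2,p}$. We regard $\widetilde\beta_s$ as given, and write
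$$
\psi'_s=(\psi_s+d\widetilde\beta_s)+du_s\wedge\varphi_s+u_s\,d\varphi_s .
$$
By \eqref{tau}, the equation $\tau_0(\psi'_s)=f$ reads in coordinates
$$
\sum_{i,j}A_s^{ij}(x,u_s,\partial u_s)\,\partial_i\partial_ju_s=H_s(x,u_s,\partial u_s),\qquad A_s^{ij}=\lambda_{dx^i}(\psi_s')[dx^j\wedge\varphi_s],
$$
where $A^{ij}_s$ and $H_s$ are smooth functions depending continuously on $s$. For small $\epsilon$, the form $\psi'_s$ is uniformly close to $\psi_s$, so the equation is uniformly elliptic by \eqref{lambda}. The $u_s$ are bounded in $W^{2,p}\subset C^{1,1/2}$. Hence the coefficients and the right-hand side are bounded in $C^{1/2}$. By \cite[Theorem 9.19]{GT} and the Schauder estimates, the $u_s$ are bounded in $C^{2,1/2}$, and then inductively in every $C^{l,1/2}$. Being continuous in $W^{2,p}$, the map $s\mapsto u_s$ is therefore continuous in $C^\infty$. This completes the proof.
\end{proof}

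Let $\cG(M)$ be the space of $\Gtwo$-structures on $M$, with the $C^\infty$ topology. For $\fa\in H^4(M;\R)$ and $f\in C^\infty(M)$, put
$$
\cG_\fa(M)=\{\psi\in\cG(M): d\psi=0,\ [\psi]=\fa\},\qquad \cG_\fa^f(M)=\{\psi\in\cG_\fa(M):\tau_0(\psi)=f\}.
$$
Thus $\cG^0_\fa(M)$ consists of the purely coclosed structures in the class $\fa$. We need the following result. It is the version of \cite[Theorem 1.8]{CN} in which the cohomology class is fixed, and it is contained in the relative $h$-principle for $\Gtwo$ $4$-forms as formulated in \cite{Ma}.

\begin{theorem}[\cite{CN,Ma}]\label{thm:CN}
For every $\fa\in H^4(M;\R)$, the inclusion $\cG_\fa(M)\subset\cG(M)$ is a weak homotopy equivalence.
\end{theorem}

\begin{theorem}\label{thm:hp}
For every $\fa\in H^4(M;\R)$ and every $f\in C^\infty(M)$, the inclusion $\cG^f_\fa(M)\subset\cG(M)$ is a weak homotopy equivalence.
\end{theorem}

\begin{proof}
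Consider a map $(\Delta,\partial\Delta)\to(\cG_\fa(M),\cG^f_\fa(M))$, $s\mapsto\psi_s$. After a homotopy relative to $\partial\Delta$, it sends a collar of $\partial\Delta$ into $\cG_\fa^f(M)$. Take $\beta_s$ from Theorem \ref{thm:main}, with $\epsilon$ small. The forms $\psi_s+t\,d\beta_s$, $0\le t\le1$, are positive, and they deform the map into $\cG^f_\fa(M)$ relative to $\partial\Delta$. As this holds for all $k\geq0$, the inclusion $\cG^f_\fa(M)\subset\cG_\fa(M)$ is a weak homotopy equivalence. Now apply Theorem \ref{thm:CN}.
\end{proof}

\begin{corollary}\label{cor:exist}
Every closed spin $7$-manifold admits a purely coclosed $\Gtwo$-structure. There is one in each homotopy class of $\Gtwo$-structures and each class in $H^4(M;\R)$, and it is unique up to deformation through cohomologous purely coclosed structures.
\end{corollary}

\begin{proof}
The space $\cG(M)$ is not empty, and Theorem \ref{thm:hp} with $f=0$ gives a bijection on path components.
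\end{proof}

\begin{remark}
In the conventions of \cite{dBMR}, the gravitino and dilatino equations with dilaton $u$ are $d\psi=-2\,du\wedge\psi$ and $\varphi\wedge d\varphi=0$. They hold for $e^{-2u}\psi$ whenever $\psi$ is purely coclosed. So they can be solved on every closed spin $7$-manifold, for every dilaton. Any topological obstruction to the full heterotic system must therefore involve the instanton equation or the Bianchi identity, which we do not consider.
\end{remark}

The H\"older exponent in Theorem \ref{thm:main} cannot be improved on any manifold.

\begin{theorem}\label{thm:sharp}
Let $0\le\alpha\le1$. For every $\fa$ and $f$, the set $\cG^f_\fa(M)$ is $C^\alpha$-dense in $\cG_\fa(M)$ if and only if $\alpha\le1/2$.
\end{theorem}

\begin{proof}
For $\alpha\le1/2$ this is Theorem \ref{thm:main} with $k=0$. If $\alpha>1/2$, then $C^\alpha$ embeds in the Sobolev space $H^{1/2}$, on which the bilinear form $\int_M\varphi\wedge d\varphi'$ is bounded. Hence
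$$
\psi\longmapsto\int_M(\tau_0(\psi)-f)\,\vol_\psi=\frac17\int_M\varphi\wedge d\varphi-\int_Mf\,\vol_\psi
$$
is continuous for the $C^\alpha$ topology. This function vanishes on $\cG_\fa^f(M)$. It is positive on $\cG_\fa^{f+1}(M)$, which is not empty by Theorem \ref{thm:hp}.
\end{proof}

\section{Coclosed $\Gtwo$-structures inducing a given metric}\label{sec:metric}

In this section we fix a smooth Riemannian metric $g$ on $M$, and look for coclosed structures which induce it. By \eqref{rankone}, we need a closed form $\chi$ and a spinor $\sigma$ for which $\mathsf D(\chi)-\sigma\otimes\sigma$ vanishes. We start from a pair for which this difference is positive definite, and reduce it by stages. It plays the role of the metric defect of a short map in \cite{Na}, and of the Reynolds stress in \cite{DS}.

We use the following decomposition of Nash \cite{Na} (see also \cite[\S2.3]{DL}). There is an integer $n_0$, depending only on the dimension, such that every smooth Riemannian metric on $M$ is a finite sum
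\begin{equation}\label{nashdec}
\sum_j\xi_j\otimes\xi_j,\qquad \xi_j=a_j\,d\theta_j .
\end{equation}
Here $\theta_j$ is a smooth function without critical points on an open set $U_j$, $a_j\in C_c^\infty(U_j)$, and each point lies in the support of at most $n_0$ of the $a_j$.

In this section $\|\cdot\|$ is the supremum norm, and endomorphisms have the operator norm. In the next lemma a spin structure is fixed.

\begin{lemma}\label{lem:stage}
For each $\kappa\in(0,1)$ there is a constant $C$ with the following property. Let $\sigma$ be a smooth spinor with $\kappa\le|\sigma|\le2$. Let $P$ be a smooth, symmetric, positive definite endomorphism of the spinor bundle with $\|P\|\le1$, and let $\epsilon>0$. Then there are a smooth spinor $\sigma'$ and a smooth $3$-form $\beta$ such that $\|\beta\|\le\epsilon$ and
$$
\|\sigma'-\sigma\|\le C\|P\|^{1/2},\qquad
\|\sigma'\otimes\sigma'-\sigma\otimes\sigma-P-c(d\beta)\|\le C\|P\|^{3/2}.
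$$
\end{lemma}

\begin{proof}
All implicit constants depend only on $\kappa$. Write $P=P^\perp+\sigma\otimes\nu+\nu\otimes\sigma$, where $P^\perp$ is the compression of $P$ to $\sigma^\perp$ and $\nu=O(\|P\|)$. The map $\xi\mapsto c(\xi)\sigma$ is an isomorphism $T^*M\to\sigma^\perp$ which multiplies lengths by $|\sigma|$. Under it, $P^\perp$ corresponds to a Riemannian metric. So \eqref{nashdec} gives
$$
P^\perp=\sum_{j=1}^Jc(\xi_j)\sigma\otimes c(\xi_j)\sigma,\qquad \sum_j|\xi_j|=O(\|P\|^{1/2}).
$$
Put $\sigma_0=\sigma$, and define successively
$$
\sigma_j=\exp\bigl(\sqrt2\cos(N_j\theta_j)\,c(\xi_j)\bigr)\,\sigma_{j-1}.
$$
For any choice of the frequencies we have $|\sigma_j|=|\sigma|$ and $\sigma_j-\sigma=O(\|P\|^{1/2})$. Let
\begin{align*}
A_j&=[c(\xi_j),\sigma_{j-1}\otimes\sigma_{j-1}],\\
A'_j&=\tfrac12[c(\xi_j),A_j]=c(\xi_j)\sigma_{j-1}\otimes c(\xi_j)\sigma_{j-1}-|\xi_j|^2\sigma_{j-1}\otimes\sigma_{j-1}.
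\end{align*}
Expanding the exponential to second order, we get
$$
\sigma_j\otimes\sigma_j-\sigma_{j-1}\otimes\sigma_{j-1}=A_j'+\sqrt2\cos(N_j\theta_j)A_j+\cos(2N_j\theta_j)A'_j+O(|\xi_j|^3).
$$
By Lemma \ref{lem:comm}, $A_j=c(d\theta_j\wedge\gamma_j)$ and $A'_j=c(d\theta_j\wedge\gamma'_j)$, where the $3$-forms $\gamma_j,\gamma_j'$ are smooth, supported in the support of $a_j$, and independent of $N_j$. Define
$$
\beta_j=N_j^{-1}\bigl(\sqrt2\sin(N_j\theta_j)\,\gamma_j+\tfrac12\sin(2N_j\theta_j)\,\gamma'_j\bigr).
$$
Choose $N_j$ so large that $\|\beta_j\|\le\epsilon/J$, and that $c(d\beta_j)$ differs from the sum of the two oscillating terms above by at most $\|P\|^{3/2}/J$. Replacing $\sigma_{j-1}$ by $\sigma$ in $A'_j$ costs $O(|\xi_j|^2\|P\|^{1/2})$. So, with $\beta=\sum\beta_j$ and $t=\sum|\xi_j|^2=O(\|P\|)$,
$$
\sigma_J\otimes\sigma_J=\sigma\otimes\sigma+P^\perp-t\,\sigma\otimes\sigma+c(d\beta)+O(\|P\|^{3/2}).
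$$
Then $\sigma'=\sigma_J+\nu+\frac12t\sigma$ has the required properties.
\end{proof}

\begin{theorem}\label{thm:nash}
Let $\chi$ be a smooth closed $4$-form on $(M,g)$ such that all the eigenvalues of $c_g(\chi)$ are smaller than $1$, for instance $\chi=0$. Let $\epsilon>0$. Then each homotopy class of $\Gtwo$-structures contains a continuous $\Gtwo$-structure $\psi$ such that
$$
g_\psi=g,\qquad \psi=\chi+d\beta\quad\text{in the sense of distributions},
$$
where $\beta$ is a continuous $3$-form with $\|\beta\|\le\epsilon$. Moreover, for every $f\in C^\infty(M)$, the form $\psi$ is a uniform limit of elements of $\cG^f_{[\chi]}(M)$.
\end{theorem}

\begin{proof}
Since the space of metrics is convex, the given homotopy class contains a structure inducing $g$. This determines a spin structure and a unit spinor $\sigma_*$. By hypothesis, $\mathsf D(\chi)$ is positive definite. Choose $\kappa\in(0,\frac12)$ such that, for $\sigma_0=2\kappa\sigma_*$, the endomorphism $R_0=\mathsf D(\chi)-\sigma_0\otimes\sigma_0$ is positive definite. Let $C$ be the constant of Lemma \ref{lem:stage}, and fix $\delta>0$ with
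$$
R_0>\delta,\qquad\delta\le\tfrac1{20},\qquad C\delta^{1/2}\le\min(\tfrac18,\tfrac\kappa2).
$$
Starting from $\chi_0=\chi$, we construct closed forms $\chi_l$ and spinors $\sigma_l$, and we put $R_l=\mathsf D(\chi_l)-\sigma_l\otimes\sigma_l$. Note that $|\sigma_l|^2=1-\tr R_l$. At each stage we choose some $P$, apply Lemma \ref{lem:stage} to $\sigma_l$ and $P$ to get $\sigma_{l+1}$ and $\beta_l$ with $8\|\beta_l\|\le2^{-l-1}\epsilon$, and set $\chi_{l+1}=\chi_l-8\,d\beta_l$. Then
\begin{equation}\label{stage}
\|R_{l+1}-(R_l-P)\|\le C\|P\|^{3/2},\qquad\|\sigma_{l+1}-\sigma_l\|\le C\|P\|^{1/2}.
\end{equation}

In the first $n$ stages we take $P=(R_0-\delta)/n$, so that $\|P\|\le1/n$. By \eqref{stage}, we have $\|R_l-(R_0-lP)\|\le Cn^{-1/2}$ for $l\le n$. Taking traces,
$$
4\kappa^2-8Cn^{-1/2}\le|\sigma_l|^2\le1+8Cn^{-1/2}.
$$
So, if $n$ is large, the hypothesis $\kappa\le|\sigma_l|\le2$ holds at each of these stages, each of them moves the spinor by at most $\kappa/2$, and $\|R_n-\delta\|\le\delta/4$.

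For $l\geq n$ put $\delta_l=2^{n-l}\delta$, and suppose that $\|R_l-\delta_l\|\le\delta_l/4$. Then $\frac12\le|\sigma_l|^2\le1$, and $P=R_l-\delta_{l+1}$ is positive definite with $\|P\|\le\delta_l$. With this choice, \eqref{stage} gives
$$
\|R_{l+1}-\delta_{l+1}\|\le C\delta_l^{3/2}\le\delta_{l+1}/4,\qquad \|\sigma_{l+1}-\sigma_l\|\le C\delta_l^{1/2}\le\kappa/2,
$$
and the induction continues.

Thus $R_l\to0$, and $\sigma_l$ converges uniformly to a continuous unit spinor $\sigma$. Consecutive spinors are joined by segments which avoid zero, so $\sigma$ is homotopic to $\sigma_*$ through unit spinors. The forms $\chi_l$ converge uniformly to the form $\psi$ with $\mathsf D(\psi)=\sigma\otimes\sigma$. By \eqref{rankone}, $\psi$ is positive and induces $g$. Also $\psi=\chi+d\beta$, with $\beta=-8\sum\beta_l$.

Finally, $\chi_l\in\cG_{[\chi]}(M)$ for large $l$, because positivity is an open condition. Applying Theorem \ref{thm:main} to these forms gives the last assertion.
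\end{proof}

For $\fa\in H^4(M;\R)$, define
$$
m_g(\fa)=\inf_{\chi\in\fa}\ \max_{M}\ \bigl(\text{largest eigenvalue of }c_g(\chi)\bigr),
$$
where $\chi$ runs over the smooth closed representatives. Since $c_g(\chi)$ is traceless, $m_g\geq0$ and $m_g(0)=0$.

\begin{corollary}\label{cor:closure}
The metric $g$ is a uniform limit of metrics induced by purely coclosed $\Gtwo$-structures in the class $\fa$ if and only if $m_g(\fa)\le1$. In particular, the metrics induced by purely coclosed $\Gtwo$-structures are $C^0$-dense in the space of all Riemannian metrics on $M$.
\end{corollary}

\begin{proof}
If $m_g(\fa)\le1$ and $t>1$, then $m_{t^2g}(\fa)=t^{-4}m_g(\fa)<1$. So Theorem \ref{thm:nash} applies to $t^2g$, and we let $t\to1$.

Conversely, suppose that $\psi_n\in\cG_\fa(M)$ and $g_{\psi_n}\to g$ uniformly. Then $\psi_n=A_n^*\psi_n'$, where $\psi'_n$ induces $g$ and the automorphisms $A_n$ of $TM$ tend uniformly to the identity. By \eqref{rankone}, the largest eigenvalue of $c_g(\psi'_n)$ is $1$. So that of $c_g(\psi_n)$ tends uniformly to $1$, and $m_g(\fa)\le1$.
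\end{proof}

\begin{remark}
The structure $\psi$ of Theorem \ref{thm:nash} cannot be smooth in general. The closed $4$-forms on $\R^7$ whose coefficients are homogeneous polynomials of degree $l$ form a space of dimension $\binom{l+7}{3}\binom{l+3}{3}\sim20\,l^6/6!$. For symmetric $2$-tensors the dimension is $28\binom{l+6}{6}\sim28\,l^6/6!$. The $l$-jet of $g_\psi$ is a smooth function of the $l$-jet of $\psi$. So, for large $l$, almost no $l$-jet of a metric comes from a smooth coclosed structure.
\end{remark}

\begin{remark}
The unit spinor of a purely coclosed structure is harmonic \cite{ACFH}. Hence the metrics on $M$ which admit a harmonic spinor of constant non-zero length are $C^0$-dense.
\end{remark}

\begin{example}\label{ex:nil}
A $7$-dimensional nilmanifold is parallelizable, so all the above results apply to it. By \cite{BFF}, the nilmanifolds associated with the Lie algebras
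$$
(0,0,0,0,0,12,14+35),\qquad(0,0,0,0,0,12+34,15+23)
$$
have no invariant coclosed $\Gtwo$-structure. By \cite{dBMR}, those associated with $(0,0,0,0,0,0,12)$ have no invariant purely coclosed one. Corollary \ref{cor:exist} shows that all of them carry smooth purely coclosed structures. Moreover, on a nilmanifold of any step, every invariant metric is induced by a continuous weakly coclosed structure which is a uniform limit of smooth purely coclosed ones. This applies in particular to every nilsoliton.
\end{example}

\section{Minimal hypersurfaces in $\Spin(7)$-manifolds}\label{sec:minimal}

In this section we realize $M$ as a hypersurface of prescribed constant mean curvature. We recall from \cite{Hi} that a family of coclosed $\Gtwo$-structures satisfying
\begin{equation}\label{hitchin}
\partial_t\psi_t=d\varphi_t
\end{equation}
defines a torsion-free $\Spin(7)$-structure $dt\wedge\varphi_t+\psi_t$ on $M\times(-\epsilon,\epsilon)$, with metric $dt^2+g_{\psi_t}$. Bryant \cite[Theorem 7]{Br2} proved that \eqref{hitchin} has a solution for small $|t|$ if the initial coclosed structure is real analytic. He also showed that this can fail for smooth data. So we first need analytic solutions. We fix a real analytic structure and a real analytic background metric on $M$.

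\begin{proposition}\label{prop:analytic}
For every $\fa\in H^4(M;\R)$ and every constant $f$, each path component of $\cG_\fa^f(M)$ contains a real analytic $\Gtwo$-structure.
\end{proposition}

\begin{proof}
Let $\psi\in\cG_\fa^f(M)$. By Theorem \ref{thm:hp}, it suffices to find an analytic element of $\cG^f_\fa(M)$ which is uniformly close to $\psi$. Let $\mathcal E\subset W^{1,p}$ be the closed subspace of exact $4$-forms.

We first find a nearby solution at which $\tau_0$ is a submersion. Carry out Steps 1--3 of the proof of Theorem \ref{thm:main} for $\psi$, with $\Delta$ a point. Choose a point of $B$ with $|y_i^+|=|y_i^-|\neq0$ for all $i$. There $Q$ vanishes and $DQ$ is onto. By \eqref{wsmall}, for small $\delta$ the map $G=Q-R''w$ has a zero $y_*$ at which $DG$ is onto. By Step 5, the form $\psi_*=\Psi(w(y_*),y_*)$ is a smooth element of $\cG^f_\fa(M)$.

The family $\Psi$ takes values in $\psi_*+\mathcal E$. Hence $\mathcal I=(D\tau_0)_{\psi_*}(\mathcal E)$ contains the image of the derivative of \eqref{split} at $(w(y_*),y_*)$. The first bracket has invertible derivative in $w$, and the second takes values in $E$; so $\mathcal I+E=L^p$. On the graph of $w(y)$, the expression \eqref{split} equals $G(y)$; so $E\subset\mathcal I$. Therefore $\mathcal I=L^p$.

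Finite sums of eigenforms of the background Laplacian are analytic, and they are dense in $C^\infty$. Hence the differentials of analytic $3$-forms are dense in $\mathcal E$, and $\psi_*$ is the $C^\infty$ limit of analytic forms $\psi_n\in\cG_\fa(M)$. The elliptic operator $u\mapsto(D\tau_0)_{\psi_*}(d(u\varphi_*))$ has closed image of finite codimension. So there are analytic $3$-forms $\beta_1,\dots,\beta_l$ such that the functions $(D\tau_0)_{\psi_*}(d\beta_i)$ span a complement of this image. Consider the map
$$
W^{2,p}\times\R^l\ni(u,t)\longmapsto\tau_0\Bigl(\widehat\psi+d\bigl(u\,\Theta(\widehat\psi)\bigr)+\sum_it_i\,d\beta_i\Bigr)-f\in L^p,
$$
which depends on a parameter $\widehat\psi$ near $\psi_*$ in $C^2$. For $\widehat\psi=\psi_*$ it vanishes at the origin, and its derivative there is a surjective Fredholm operator. By the implicit function theorem, for $\widehat\psi=\psi_n$ and large $n$ it has a zero $(u_n,t_n)$, and these zeros tend to the origin. As in Step 5, $u_n$ is a smooth solution of a quasilinear elliptic equation. This equation is now analytic, so $u_n$ is analytic by \cite{Mo}. The resulting $\Gtwo$-structure is the required one.
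\end{proof}

Crowley and Nordstr\"om \cite{CN} deduced from their $h$-principle that $M\times(-\epsilon,\epsilon)$ always has a torsion-free $\Spin(7)$-structure. We can now also prescribe the mean curvature of $M$, by which we mean the trace of its second fundamental form.

\begin{theorem}\label{thm:minimal}
Let $M$ be a closed spin $7$-manifold, and let $H\in\R$. For some $\epsilon>0$, there is a torsion-free $\Spin(7)$-structure on $M\times(-\epsilon,\epsilon)$ for which $M\times\{0\}$ has constant mean curvature $H$. In particular, $M\times\{0\}$ can be made minimal. The cohomology class of the $\Spin(7)$ form and the homotopy class of the induced $\Gtwo$-structure can be chosen arbitrarily.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:hp} and Proposition \ref{prop:analytic}, there is an analytic coclosed structure with $\tau_0=\frac47H$ in the given cohomology and homotopy classes. Solve \eqref{hitchin} with this initial value. The map $\psi\mapsto\vol_\psi=\frac17\varphi\wedge\psi$ is equivariant and homogeneous of degree $7/4$, so its derivative is $\chi\mapsto\frac14\varphi\wedge\chi$. Therefore, at $t=0$,
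$$
\partial_t\vol_{\psi_t}=\tfrac14\,\varphi\wedge d\varphi=\tfrac74\,\tau_0\,\vol_\psi=H\,\vol_\psi .
$$
Since $\partial_t$ is the unit normal, the mean curvature of $M\times\{0\}$ is $H$.
\end{proof}

\end{document}
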